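\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\ad}{\mathrm{ad}}
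\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Pseudo-Riemannian locally symmetric spaces:\\
the continuous spectrum of standard quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=G/H$ be a semisimple symmetric space, let $L\subset G$ be a reductive subgroup acting properly and transitively on $X$, and let $\Gamma$ be a cocompact lattice of $L$. We show that the Laplacian of the compact pseudo-Riemannian manifold $\Gamma\backslash X$ has an orthonormal basis of eigenfunctions exactly when $(G,H,L)$ is of Type~I in the sense of Mehdi and Olbrich. In all other cases its absolutely continuous spectrum contains a half-line.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

On a compact Riemannian manifold the Laplacian is elliptic, so it has an orthonormal basis of eigenfunctions. For an indefinite metric this argument is not available. In the 1990s T.~Kobayashi asked how the $L^2$-space of a compact quotient of a non-Riemannian symmetric space decomposes (see \cite{KK16,KK25,MO}). We determine here for which {\em standard} quotients the decomposition under the Laplacian is discrete.

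Let $G$ be a connected semisimple Lie group with finite center, $\sigma$ an involution of $G$, and $H$ an open subgroup of $G^\sigma$. We assume that $\fh$ contains no non-zero ideal of $\fg$. The Killing form $B$ defines a pseudo-Riemannian metric on $X=G/H$. We call $X$ {\em irreducible} if $\fg$ has no $\sigma$-stable ideal other than $0$ and $\fg$.

A {\em triple} $(G,H,L)$ is given by a closed connected subgroup $L\subset G$, stable under some Cartan involution, such that $G=LH$ and $L\cap H$ is compact. A torsion-free cocompact lattice $\Gamma\subset L$ then defines a compact manifold
$$
X_\Gamma=\Gamma\backslash X=\Gamma\backslash L/(L\cap H),
$$
called a standard quotient \cite{Kob89,MO}. Its Laplacian $\Delta=\mathrm{div}\,\mathrm{grad}$ is symmetric on $C^\infty(X_\Gamma)$. It has real coefficients, so it admits self-adjoint extensions.

Following Mehdi and Olbrich \cite{MO}, the triple is of {\em Type~I} if there is a triple $(G,H,L')$ with $L\subset L'$ such that a minimal parabolic subgroup of $L'$ is transitive on $X$. It is of {\em Type~II} otherwise. When $\fg$ is simple and $H$ is not compact, the classification (\cite{Oniscik}, and \cite[Table~1]{MO}) leaves three triples of Type~II, up to local isomorphism and compact factors of $L$:
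\begin{equation}\label{eq:three}
\begin{array}{ccccc}
G & H & L & \dim \fp & \dim\fp_L\\ \hline
SO_0(3,4) & SO(2)\times SO_0(1,4) & G_{2(2)} & 12 & 8\\
SO_0(4,4) & SO(3)\times SO_0(1,4) & Spin_0(3,4) & 16 & 12\\
SO(8,\C) & SO_0(1,7) & Spin(7,\C) & 28 & 21
\end{array}
\end{equation}
The last two columns give the dimensions of the Riemannian symmetric spaces of $G$ and $L$. Other triples of Type~II come from group manifolds and from reducible spaces.

The following results are known.

1. The complexification of $X$ is spherical under $L_\C$. Kassel and Kobayashi \cite{KK25} obtained a discrete spectral decomposition of $L^2(X_\Gamma)$.

2. The triple is of Type~I. Mehdi and Olbrich proved that the decomposition is again discrete \cite[result (D)]{MO}.

3. $X$ is the product of two copies of the group manifold $PSL(2,\R)$, and $L\simeq PSL(2,\R)^2$ mixes the factors. This triple is of Type~II. Using tensor products of representations of $PSL(2,\R)$, Mehdi and Olbrich found absolutely continuous spectrum \cite[result (G)]{MO}.

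\medskip

Mehdi and Olbrich expect that discreteness fails in general for Type~II. They also point out that their formulas for $\Delta$ seem very difficult to exploit when $G$ is simple. To our knowledge, no standard quotient of an irreducible symmetric space was known to have continuous spectrum.

Let $K_L\supset L\cap H$ be the maximal compact subgroup of $L$ fixed in Section~\ref{sec:cartan}. Our main result confirms their expectation for every triple.

\begin{theo}\label{theo:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $L^2(X_\Gamma)$ has an orthonormal basis of eigenfunctions of $\Delta$ with real eigenvalues (in the sense of distributions).
\item[(b)] The fibration $X\to L/K_L$ is a pseudo-Riemannian submersion for some Riemannian metric on $L/K_L$.
\item[(c)] The triple $(G,H,L)$ is of Type~I.
\end{enumerate}
If the triple is of Type~II, the absolutely continuous spectrum of every self-adjoint extension of $\Delta$ contains a half-line $(-\infty,-e]$.
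\end{theo}

In particular, for Type~II there is no discrete joint decomposition under the invariant differential operators of $X$. For irreducible spaces we can say more. Let $\rho$ be the half sum of the positive restricted roots of $X$, counted with multiplicities (Section~\ref{sec:coordinates}).

\begin{theo}\label{theo:irreducible}
Suppose that $X$ is irreducible and that the triple is of Type~II. Then every self-adjoint extension of $\Delta$ has absolutely continuous spectrum of infinite multiplicity on $(-\infty,-|\rho|^2]$. This applies to the three triples {\rm (\ref{eq:three})}, for every $\Gamma$.
\end{theo}

The list (\ref{eq:three}) is used only to relate (b) and (c). We do not determine the whole absolutely continuous spectrum, and we do not discuss essential self-adjointness.

Here is the idea of the proof. As in \cite{MO}, we decompose $L^2(\Gamma\backslash L)$ under $L$. Each spherical principal series gives a space of sections over the compact quotient $P_L\backslash X$, where $P_L$ is a minimal parabolic subgroup of $L$. When (b) fails, some directions going to infinity in $X$ survive in this quotient. Along them $\Delta$ is exponentially close to a Euclidean Laplacian, and Cook's method \cite{Cook} produces wave operators. The surviving directions are read off from the weights of $P_L$-semi-invariant polynomials. The theorem of Mumford and Brion relates these weights to projections of orbits, and so to (b). The comparison of $X$ with its horospherical degeneration is a familiar device in harmonic analysis, see for instance \cite{SV}.

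\section{Standard quotients}

\subsection{Cartan decompositions}\label{sec:cartan}

Take a Cartan involution that commutes with $\sigma$. It preserves some conjugate $gLg^{-1}$, and we may take $g\in H$ because $G=HL$. Conjugating it, we get a Cartan involution $\theta$ that commutes with $\sigma$ and preserves $L$. Write
$$
\fg=\fk\oplus\fp=\fh\oplus\fq,\qquad K_L=K\cap L,\qquad \fp_L=\fp\cap\fl,\qquad \fp_\fq=\fp\cap\fq .
$$
We use the norm $|W|^2=-B(W,\theta W)$. The $\fq$-component of $W$ is denoted $W_\fq$, and $\pr:\fp\to\fp_L$ is the orthogonal projection. Finite dimensional $G$-modules are given scalar products for which $\fk$ is skew-symmetric and $\fp$ is symmetric. They are completely reducible under $L$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $L\cap H\subset K_L$ and $K=(K\cap H)K_L$.
\item The map $\fp_L\to\fp_\fq$, $W\mapsto W_\fq$, is bijective. So is its adjoint $\pr:\fp_\fq\to\fp_L$.
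\item The center of $\fl$ is contained in $\fk$.
\item No non-zero element of $\fp_L$ is $G$-conjugate to an element of $\fh$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $L\cap H$ is compact and $\theta$-stable, so it lies in $K$. From $\fg=\fl+\fh$ we get $\fk=\fk_L+\fk\cap\fh$ and $\fp=\fp_L\oplus(\fp\cap\fh)$. This gives the first two points. By \cite{Oniscik} we have $\fg=[\fl,\fl]+\fh$. Thus $\fp\cap[\fl,\fl]$ already maps onto $\fp_\fq$, which gives the third point. The last point holds because the stabilizers of $L$ on $X$ are compact.
\end{proof}

\subsection{The submersion condition}

At the base point $o\in X$, the vertical space of $X\to L/K_L$ is $\fk\cap\fq$ and the horizontal space is $\fp_\fq$. So condition (b) reads:
$$
\text{the quadratic form } W\mapsto |W_\fq|^2 \text{ on } \fp_L \text{ is $K_L$-invariant.}
$$
Since $K=(K\cap H)K_L$, it is also equivalent to:
\begin{equation}\label{eq:S}
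\text{for all } W\in\fp_L, \text{ the function } k\mapsto |(\Ad(k)W)_\fq| \text{ is constant on } K.
\end{equation}

\begin{prop}\label{prop:discrete}
Each of the conditions {\rm (b)} and {\rm (c)} implies {\rm (a)}.
\end{prop}

\begin{proof}
On right $(L\cap H)$-invariant functions we have $\Delta=\sum_i W_i^2+D$. Here $(W_i)$ is an orthonormal basis of $\fp_L$ for the form $|W_\fq|^2$, and $D\in U(\fk_L)$. Assume (b), and let $(T_j)$ be an orthonormal basis of $\fk_L$. The elliptic operator $\sum W_i^2+\sum T_j^2$ on $\Gamma\backslash L$ commutes with $K_L$ and with $\sum W_i^2$. Its eigenspaces are finite dimensional, and $\Delta$ preserves their $(L\cap H)$-invariant parts. This proves (a).

That (c) implies (a) is proved in \cite{MO}. We recall a short argument. The group $\Gamma$ is a cocompact lattice of $L'$, so we may assume that a minimal parabolic subgroup $M_LA_LN_L$ of $L$ is transitive on $X$. Then $K_L=(L\cap H)M_L$, so $K_L$ and $L\cap H$ have the same orbits in $\fp_L$. The form $|W_\fq|^2$ is $(L\cap H)$-invariant, hence (b) holds.
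\end{proof}

\begin{prop}\label{prop:typeI}
Condition {\rm (b)} implies {\rm (c)}.
\end{prop}

\begin{proof}
Condition (c) depends only on the Lie algebras, because $M_LA_LN_L$ is transitive if and only if $\fm_L+\fl\cap\fh=\fk_L$. Write $\fg=\bigoplus\fg_i$ with minimal $\sigma$-stable ideals, and let $\fl_i$ be the projection of $\fl$ to $\fg_i$. Property (\ref{eq:S}) holds for every $W\in\fl_i\cap\fp$, since the factors of $K$ vary independently.

If such a $W$ lies in $\fh$, then $\Ad(K)W\subset\fh$. This orbit generates an ideal of $\fg$, so $W=0$. Therefore $\sum_i\dim(\fl_i\cap\fp)\leq\dim\fp_\fq=\dim\fp_L$, and $\fp_L=\bigoplus_i(\fl_i\cap\fp)$. We may thus enlarge $\fl$ to $\bigoplus\fl_i$ and treat each factor separately.

So let $X$ be irreducible. If $G$ or $H$ is compact, take $L'=G$. There remain two cases.

Suppose that $\fg=\fg'\oplus\fg'$ and that $\sigma$ exchanges the factors. For $(W_1,W_2)\in\fp_L$, property (\ref{eq:S}) says that $B(\Ad(k_1)W_1,\Ad(k_2)W_2)$ is constant. Its mean is $0$ and $\fp'$ is irreducible, so $W_1=0$ or $W_2=0$. Hence $\fp_L$ is contained in one factor, and by dimension we may assume $\fp_L=\fp'\oplus0$. Then $\fl'=\fg'\oplus\fk'$ works.

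Suppose that $\fg$ is simple. If the triple were of Type~II, then (\ref{eq:three}) would give $\dim\fp_L=\dim\fp_\fq>\frac12\dim\fp$. There would be a non-zero $W\in\fp_L\cap\fq$. By (\ref{eq:S}) its $K$-orbit would lie in $\fq$. This orbit spans $\fp$, so $H$ would be compact, a contradiction.
\end{proof}

\subsection{Principal series}

From now on $\fp_L\neq0$, since otherwise (b) holds trivially. Let $P_L=M_LA_LN_L$ be a minimal parabolic subgroup of $L$, with $\fa_L\subset\fp_L$. Let $\rho_L\in\fa_L^*$ be the half sum of the roots in $\fn_L$. For $p=me^Yn\in P_L$ we put $Y(p)=Y$. For $\lambda\in\fa_L^*$ define
$$
\cE_\lambda=\{u\in C^\infty(X),\ u(px)=e^{(\rho_L+i\lambda)(Y(p))}u(x)\},\qquad
\|u\|^2=\int_{K_L}|u(k\,o)|^2dk .
$$
This is the space of smooth $(L\cap H)$-fixed vectors in the unitary spherical principal series $\pi_\lambda$ of $L$.

\begin{prop}\label{prop:principal}
There are $\lambda_1,\lambda_2,\ldots\in\fa_L^*$ and linear maps $\cE_{\lambda_j}\to C^\infty(X_\Gamma)$ that are isometric for the $L^2$-norm, commute with $\Delta$, and have mutually orthogonal images.
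\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}, $\Gamma\backslash L/K_L$ is a compact locally symmetric manifold of non-compact type. The Weyl law of Duistermaat, Kolk and Varadarajan \cite[Section 8]{DKV} shows that infinitely many independent joint eigenfunctions on it have a tempered spectral parameter. The representations $\pi_\lambda$ are irreducible \cite{Kostant}. So $L^2(\Gamma\backslash L)$ contains an infinite orthogonal sum of representations $\pi_{\lambda_j}$. We restrict to smooth $(L\cap H)$-fixed vectors. On both sides $\Delta$ acts by the same element of $U(\fl)$.
\end{proof}

\section{The horospherical cone}

\subsection{Horospherical coordinates}\label{sec:coordinates}

Let $\fa$ be a maximal abelian subspace of $\fp_\fq$. We use the following facts \cite{Rossmann}. Every element of $\fp_\fq$ is $(K\cap H)$-conjugate to an element of $\fa$. The roots of $\fa$ in $\fg$ form a root system, whose Weyl group is induced by $N_K(\fa)$. This root system is irreducible when $X$ is, because each component generates a $\sigma$-stable ideal.

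Choose positive roots and write $\fg=\bar\fn\oplus\fm\oplus\fa\oplus\fn$, where $\fm$ is the orthogonal complement of $\fa$ in its centralizer. Let $\rho=\frac12\mathrm{tr}\,\ad|_\fn\in\fa^*$, and let
$$
\omega(Z)=\min\{\beta(Z),\ \beta \text{ a simple root}\},\qquad Z\in\fa .
$$
By maximality of $\fa$ we have $\fm\cap\fp\subset\fh$. The algebra $\fm$ acts with trace zero on each root space. Indeed $\fm\cap\fk$ is skew-symmetric, while $\sigma\theta$ preserves the root spaces and equals $-1$ on $\fm\cap\fp$.

Let $\cM$ be the orbit of $o$ under the identity component of $Z_K(\fa)$. It is compact and connected, and $\fm$ is tangent to it. We have an open embedding
$$
\kappa:\bar N\times\cM\times\fa\longrightarrow X,\qquad \kappa(\bar n,y,Z)=\bar n\,e^Zy .
$$

\begin{lem}\label{lem:chart}
In these coordinates the invariant measure is $e^{2\rho(Z)}d\bar n\,dy\,dZ$, and
$$
\Delta=\Delta_\fa+2\partial_\rho-\Delta_\cM+\sum_{\alpha>0}e^{-2\alpha(Z)}E_\alpha .
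$$
Here $\Delta_\fa$ and $\Delta_\cM$ are Riemannian Laplacians, and $E_\alpha$ is a second order operator on $\bar N$ that depends smoothly on $y$ and not on $Z$.
\end{lem}

\begin{proof}
At $y=m\,o$, a left invariant field $U\in\fg_{-\alpha}$ on $\bar N$ corresponds to the vector $e^{\alpha(Z)}(\Ad(m)^{-1}U)_\fq\in\fq$. So the metric is $|dZ|^2-g_\cM+\sum_\alpha e^{2\alpha(Z)}h_\alpha(y)$. Each $h_\alpha(y)$ is a non-degenerate form on $\fg_{-\alpha}$ whose determinant does not depend on $y$. Both formulas follow.
\end{proof}

\subsection{The cone}

For a simple root $\beta$, let $\fn_\beta$ be the sum of the root spaces of the positive roots that involve $\beta$. Let $V_\beta\subset\bigwedge\fg$ be the $G$-module generated by the line $\bigwedge^{\max}\fn_\beta$. This line is killed by $\fm+\fn$. We denote its $\fa$-weight by $\frac12\nu_\beta$. The $\nu_\beta$ are positive multiples of the fundamental weights. Let $v_\beta\in\mathrm{End}(V_\beta)$ be the orthogonal projector on this line.

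Let $G$ act on $\cV=\bigoplus_\beta\mathrm{End}(V_\beta)$ by $g\cdot w=g\,w\,\sigma(g)^{-1}$. The group $\fa$ acts on $\cV$ by
$$
Z\star(w_\beta)=(e^{\nu_\beta(Z)}w_\beta),
$$
and this action commutes with $G$. Put $v=(v_\beta)$ and $\Xi=G\cdot v$. The stabilizer of $v$ in $\fg$ is $\fm+\fn$, and $e^Z\cdot v=Z\star v$. So $(\bar n,Z)\mapsto Z\star(\bar n\cdot v)$ gives coordinates on an open subset of $\Xi$. We also have an equivariant map $\Psi:X\to\cV$, $gH\mapsto g\cdot\mathrm{Id}$.

A function of $(\bar n,y,Z)$ is called {\em negligible} if it is $O(e^{-\omega(Z)})$ with all its derivatives as $\omega(Z)\to+\infty$, locally uniformly in $\bar n$.

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item $\Psi(\kappa(\bar n,y,Z))=Z\star(\bar n\cdot v+\text{a negligible term})$.
\item For $U\in\fg$, the vector field $U_\Xi$ has components independent of $Z$. In the chart $\kappa$, for $\omega(Z)\geq0$ and $\bar n$ in a compact set, $U_X$ is the sum of $U_\Xi$, of a bounded vector tangent to $\cM$, and of a term $O(e^{-\omega(Z)})$.
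\end{enumerate}
\end{lem}

\begin{proof}
For $y=m\,o$ with $m\in Z_K(\fa)^0$ we have $\Psi(e^Zy)=e^{2Z}m\,\sigma(m)^{-1}$. This operator acts on the highest line of $V_\beta$ by $e^{\nu_\beta(Z)}$. All other weights of $V_\beta$ are lower by sums of positive roots. This gives the first point.

For the second, decompose $\Ad(\bar n)^{-1}U$ along $\bar\fn\oplus\fm\oplus\fa\oplus\fn$. The components in $\bar\fn$ and $\fa$ give $U_\Xi$. The component in $\fm$ is tangent to $\cM$. A component $U_+\in\fn$ gives the translate by $\bar ne^Z$ of the vector $(\Ad(e^{-Z})U_+)\cdot y$, which is $O(e^{-\omega(Z)})$. Translation by $e^Z$ contracts $\bar\fn$ and preserves the other directions.
\end{proof}

\subsection{Semi-invariants}

\begin{defi}
A {\em semi-invariant} is a real polynomial $f$ on $\cV$, not identically zero on $\Xi$, such that
$$
f(Z\star w)=e^{\Lambda_f(Z)}f(w),\qquad f(p\cdot w)=e^{\mu_f(Y(p))}f(w)\quad (p\in P_L)
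$$
for some $\Lambda_f\in\fa^*$ and $\mu_f\in\fa_L^*$.
\end{defi}

Let $R=M_LN_L$, with Lie algebra $\fr$.

\begin{lem}\label{lem:semi}
There are semi-invariants $f_1,\ldots,f_s$ and a point $\xi=\bar n_0\cdot v$ such that $f_j(\xi)=1$ and the $df_j$ form a basis of the annihilator of $\fr\cdot\xi$ in $T^*_\xi\Xi$. For any semi-invariant $f$, the pair $(\Lambda_f,\mu_f)$ is a linear combination of the pairs $(\Lambda_{f_j},\mu_{f_j})$.
\end{lem}

\begin{proof}
Let $\cA$ be the algebra of restrictions of polynomials to $\Xi$. It is a domain. Let $s$ be the codimension of a generic $R$-orbit in $\Xi$. The group $R$ is compact by unipotent, hence algebraic. By Rosenlicht's theorem \cite{Rosenlicht}, the field $\mathrm{Frac}(\cA)^R$ has transcendence degree $s$.

The ideal of denominators of an element of this field is non-zero and $R$-stable. So it contains a non-zero finite dimensional $M_L$-module of $N_L$-fixed functions. The sum of the squares of an orthonormal basis is a non-zero $R$-invariant denominator. Thus $\cA^R$ also has transcendence degree $s$.

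The algebra $\cA^R$ is spanned by common weight vectors of $A_L$ and of the action $\star$. We pick $s$ algebraically independent ones and lift them to semi-invariants by complete reducibility. On a dense open subset of $\Xi$, they do not vanish and their differentials form a basis of the conormal spaces of the $R$-orbits. We choose $\xi$ there and rescale the $f_j$.

Finally, at a point of this open subset where $f\neq0$, the form $df/f$ is a combination of the $df_j/f_j$. Evaluating on the vector fields of $\fa$ and $\fa_L$ gives the last assertion.
\end{proof}

Let $\cV^+=\{f_1>0,\ldots,f_s>0\}$, and consider the linear maps
$$
\Lambda=(\Lambda_{f_j}):\fa\to\R^s,\qquad \mu=(\mu_{f_j}):\fa_L\to\R^s .
$$

\begin{lem}\label{lem:free}
\begin{enumerate}
\item The map $\mu$ is injective.
\item There is a smooth $\star$-invariant map $\mathsf n:\cV^+\to N_L$ such that $\mathsf n(an\cdot w)=a\,n\,\mathsf n(w)\,a^{-1}$ for $a\in M_LA_L$ and $n\in N_L$.
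\end{enumerate}
\end{lem}

\begin{proof}
If $\mu(Y)=0$, then $Y\cdot\xi\in\fr\cdot\xi$. So some $W\in Y+\fr$ lies in $\Ad(\bar n_0)(\fm+\fn)$. Consider the hyperbolic part of $W$ in the real Jordan decomposition. It is conjugate to $Y$, and also to an element of $\fm\cap\fp\subset\fh$. By Lemma~\ref{lem:basic}, $Y=0$.

For the second point we follow Knop's proof \cite{Knop} of the local structure theorem. By the first point, there is a monomial $f$ in the $f_j$ such that $\mu_f$ is dual to a regular element $Y_f\in\fa_L$. Define $\mathsf m(w)\in\fl$ by $B(\mathsf m(w),U)=\frac{d}{dt}\big|_{0}\log f(e^{tU}\cdot w)$. The map $\mathsf m$ is $P_L$-equivariant and $\star$-invariant, with values in $Y_f+\fn_L$. The map $n\mapsto\Ad(n)Y_f$ is a diffeomorphism from $N_L$ onto this affine space. We define $\mathsf n$ by $\mathsf m=\Ad(\mathsf n)Y_f$.
\end{proof}

\begin{defi}
Let $\fa_1=\Lambda^{-1}(\mu(\fa_L))$, and let $\phi:\fa_1\to\fa_L$ be the map such that $\Lambda=\mu\circ\phi$ on $\fa_1$.
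\end{defi}

So $\fa_1$ consists of the directions of $\fa$ that are tangent to the generic $P_L$-orbits in $\Xi$. By Lemma~\ref{lem:semi},
\begin{equation}\label{eq:relation}
\Lambda_f(Z)=\mu_f(\phi Z)\quad\text{for every semi-invariant } f \text{ and every } Z\in\fa_1 .
\end{equation}

\begin{lem}\label{lem:rho}
For $Z\in\fa_1$ we have $\rho_L(\phi Z)=-\rho(Z)$.
\end{lem}

\begin{proof}
There is $W\in\phi Z+\fr$ whose vector field agrees at $\xi$ with that of $Z$. This means that $\Ad(\bar n_0)^{-1}W\in Z+\fm+\fn$. The flow $w\mapsto(-tZ)\star(e^{tW}\cdot w)$ fixes $\xi$ and preserves each $f_j$. Its generator on $T_\xi\Xi=\fg/\fg_\xi$ is induced by $\ad(W)$, so it has trace $-2\rho(Z)$.

We compute this trace in a second way. The flow acts trivially on $T_\xi\Xi/\fr\cdot\xi$. The trace of $\ad(W)$ on $\fr$ is $2\rho_L(\phi Z)$. By Lemma~\ref{lem:free}, $\fr_\xi$ embeds in $\fr/\fn_L\simeq\fm_L$, where $\ad(W)$ has imaginary eigenvalues. So the trace on $\fr\cdot\xi=\fr/\fr_\xi$ is $2\rho_L(\phi Z)$.
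\end{proof}

\subsection{Projection of orbits}

We recall the theorem of Mumford and Brion \cite{Ness,Brion}. Let a connected complex reductive group act linearly on a Hermitian space $V$, with a maximal compact subgroup acting unitarily. Let $\mathcal X\subset\mathbb P(V)$ be an invariant irreducible closed subvariety, with moment map $[w]\mapsto(U\mapsto\langle Uw,w\rangle/|w|^2)$. Then the antidominant points of the moment image form the closure of the set of $\chi/n$, where $\chi$ is the lowest weight of an irreducible submodule of $\C[\mathcal X]_n^*$.

\begin{prop}\label{prop:projection}
Let $Z\in\fa_1$. For every $k\in K$, the affine space $\Ad(k)(Z+\fm\cap\fp)$ meets $\fp_L$.
\end{prop}

\begin{proof}
Put $Y=\phi Z$. For $W\in\fp_L$, let $W_-\in\fa_L$ be the antidominant $K_L$-conjugate of $W$. We first prove that
\begin{equation}\label{eq:moment}
B\big((\pr\,\Ad(k)Z')_-,Y\big)=B(Z',Z)\qquad\text{for } k\in K \text{ and } Z'\in\fa \text{ dominant}.
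\end{equation}
By homogeneity and continuity, we may assume that $Z'$ is dual to a non-zero weight $\nu=\sum n_\beta\nu_\beta$ with $n_\beta\in\mathbb N$. Put $e(w)=\bigotimes_\beta w_\beta^{\otimes n_\beta}$, and let $\mathcal X$ be the orbit of $[e(v)]$ under the complexified group. It is a flag variety. The space $\C[\mathcal X]_n^*$ is the complex span of the vectors $e(w)^{\otimes n}$, $w\in\Xi$.

Take an irreducible $L$-submodule of this space, with lowest $\fa_L$-weight $\chi$. Let $\Pi$ be the orthogonal projection on its weight space of weight $\chi$. Then $w\mapsto|\Pi(e(w)^{\otimes n})|^2$ is a semi-invariant with weights $(2n\nu,2\chi)$. By (\ref{eq:relation}) we get $\chi(Y)=n\,\nu(Z)$.

The moment map of $L_\C$ at $[k\cdot e(v)]$ vanishes on $\fk_L$, and on $\fp_L$ it is dual to $\pr\,\Ad(k)Z'$. We apply the theorem of Mumford and Brion, with a Cartan subalgebra containing $\fa_L$ and an order compatible with $\fn_L$. It shows that $(\pr\,\Ad(k)Z')_-$ is dual to a limit of such weights $\chi/n$. This proves (\ref{eq:moment}).

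The map $\pr:\fp_\fq\to\fp_L$ is onto. By analyticity, for $k$ in a dense subset of $K$ there is a strictly dominant $Z'$ such that $\pr\,\Ad(k)Z'$ is regular. Multiplying $k$ on the left by an element of $K_L$, we may assume that this regular element is antidominant in $\fa_L$. At such a point the differential of $W\mapsto W_-$ is the orthogonal projection on $\fa_L$. Differentiating (\ref{eq:moment}) gives
$$
B\big([T,Z']+Z'',\Ad(k)^{-1}Y\big)=B(Z'',Z)\qquad\text{for all } T\in\fk,\ Z''\in\fa .
$$
Since $[\fk,Z']=\fp\cap(\fn+\bar\fn)$, we get $\Ad(k)^{-1}Y\in Z+\fm\cap\fp$. Thus $\Ad(k)(Z+\fm\cap\fp)$ meets the compact set $\Ad(K_L)Y$ for a dense set of $k$, and hence for all $k$.
\end{proof}

\begin{coro}\label{coro:a1}
If {\rm (b)} fails, then $\fa_1\neq\fa$. If moreover $X$ is irreducible, then $\fa_1=0$.
\end{coro}

\begin{proof}
The elements $Z\in\fa$ that satisfy the conclusion of Proposition~\ref{prop:projection} form a subspace $\fa_1'\supset\fa_1$. It is stable under the Weyl group. So it suffices to show that $\fa_1'=\fa$ implies (b).

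Let $W\in\fp_L$, and write $W_\fq=\Ad(k)Z$ with $k\in K\cap H$ and $Z\in\fa$. There is $W'\in\fp_L$ in $\Ad(k)(Z+\fm\cap\fp)$. As $\fm\cap\fp\subset\fh$, we have $W'_\fq=W_\fq$, so $W'=W$. Hence $[W,W_\fq]=0$. For $T\in\fk_L$, the derivative of $|W_\fq|^2$ along $T$ is $2B([T,W],W_\fq)=2B(T,[W,W_\fq])=0$. This is (b).
\end{proof}

\section{Wave operators}

In Sections~\ref{sec:end} to \ref{sec:cook} we assume that $\fa_1\neq\fa$.

\subsection{An end of the quotient $P_L\backslash X$}\label{sec:end}

Choose a complement $\fb$ of $\fa_1$ in $\fa$ that contains a vector with $\omega>0$. We write $Z=Z_1+Z_2$ along $\fa=\fa_1\oplus\fb$, and we give $\fb$ the quotient metric of $\fa/\fa_1$. The sets $\fb_T=\{z\in\fb,\ \omega(z)>T\}$ are non-empty, open and convex.

Choose a subspace $E$ such that $\R^s=\mu(\fa_L)\oplus\Lambda(\fb)\oplus E$. On the $P_L$-invariant open set $X^+=\Psi^{-1}(\cV^+)$, put $\ell_j=\log f_j\circ\Psi$ and write
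$$
\ell=(\ell_1,\ldots,\ell_s)=\mu(\eta)+\Lambda(\zeta)+c,\qquad \eta\in\fa_L,\ \zeta\in\fb,\ c\in E .
$$
The functions $\zeta$ and $c$ are $P_L$-invariant, and $\eta(px)=\eta(x)+Y(p)$.

Fix a compact neighborhood $\cC$ of $\bar n_0$ with $\cC\cdot v\subset\cV^+$. By Lemma~\ref{lem:cone}, for $\bar n\in\cC$ and $\omega(Z)$ large, the point $\kappa(\bar n,y,Z)$ lies in $X^+$. Up to negligible terms we have
\begin{equation}\label{eq:asymptotic}
\eta=\eta^0(\bar n)+\phi Z_1,\qquad \zeta=\zeta^0(\bar n)+Z_2,\qquad c=c^0(\bar n),
\end{equation}
where $\eta^0,\zeta^0,c^0$ are smooth and vanish at $\bar n_0$.

By Lemma~\ref{lem:semi}, $c^0$ is a submersion at $\bar n_0$. Choose a small embedded closed ball $\cC_0$ in the interior of $\cC$, centered at $\bar n_0$, that $c^0$ maps diffeomorphically onto the ball $\{|c|\leq3\epsilon\}$ of $E$. If $E=0$, it is a point. For $T$ large, define
$$
\Sigma=\kappa(\cC_0^\circ\times\cM\times\fb_T),\qquad O=P_L\cdot\Sigma\subset X^+ .
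$$

\begin{lem}\label{lem:slice}
If $\cC_0$ is small and $T$ is large, then $O$ is open. Moreover there is $T_1$ with the following property. Let $Q=\{(e,z)\in E\times\fb,\ |e|\leq2\epsilon,\ \omega(z)\geq T_1\}$. For every compact $Q'\subset Q$, the set $O\cap(c,\zeta)^{-1}(Q')$ is closed in $X$.
\end{lem}

\begin{proof}
The differential of $(\log f_j)$ on $T_\xi\Xi$ has kernel $\fr\cdot\xi$. It maps $\fa_L\cdot\xi+\fb+T_{\bar n_0}\cC_0$ onto $\R^s$. So the tangent space of $P_L\cdot\xi$, together with $\fb$ and $T_{\bar n_0}\cC_0$, spans $T_\xi\Xi$. By the second point of Lemma~\ref{lem:cone}, the map $P_L\times\Sigma\to X$ is a submersion when $\cC_0$ is small and $T$ is large. Hence $O$ is open.

By (\ref{eq:asymptotic}), the preimage of $Q'$ in $\cC_0\times\cM\times\overline{\fb_T}$ is compact. For $T$ large it avoids $\partial\cC_0$, and for $T_1$ large it avoids $\partial\fb_T$. So $O\cap(c,\zeta)^{-1}(Q')$ is the $P_L$-saturation of a compact set. It is closed because $P_L$ acts properly on $X$.
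\end{proof}

For $\cC'\subset\cC$ a neighborhood of $\bar n_0$, and $B_1$ the unit ball of $\fa_1$, we consider the tube
$$
D(\cC',T')=\kappa\big(\cC'\times\cM\times(B_1+\fb_{T'})\big).
$$
We take $T$ so large that $D(\cC,T-1)\subset X^+$, and that on this tube the differential of $Z_2\mapsto\zeta$ is within $\frac12$ of the identity.

\subsection{Two estimates}

Let $h\geq0$ be a continuous function on $\fb$ with compact support. For $r\in\{\epsilon,2\epsilon\}$, put
$$
F_h=e^{2\rho_L(\eta)-2\rho(\zeta)}h(\zeta),\qquad
I_r(h)=\int_{K_L}\big(\mathbf 1_{O\cap\{|c|\leq r\}}F_h\big)(k\,o)\,dk .
$$

\begin{lem}\label{lem:norm}
There are $T_2\geq T_1$ and $C>0$ such that, if $h$ is supported in $\fb_{T_2}$,
$$
C^{-1}\int_\fb h\ \leq\ I_\epsilon(h)\ \leq\ I_{2\epsilon}(h)\ \leq\ C\int_\fb h .
$$
\end{lem}

\begin{proof}
For a Borel set $D\subset X$, let $\mathsf w_D(x)$ be the right Haar measure of $\{p\in P_L,\ px\in D\}$. This function is $P_L$-invariant. If $F\geq0$ satisfies $F(px)=e^{2\rho_L(Y(p))}F(x)$, the integration formula for $L=P_LK_L$ gives, with suitable normalizations,
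\begin{equation}\label{eq:fubini}
\int_DF\,dx=\int_{K_L}(F\,\mathsf w_D)(k\,o)\,dk .
\end{equation}

Let $D=D(\cC',T')$ with $T'\geq T-1$. By Lemma~\ref{lem:chart} and (\ref{eq:asymptotic}), the measure $e^{2\rho_L(\eta)-2\rho(\zeta)}dx$ is comparable to $d\bar n\,dy\,dZ$ on $D$. For fixed $(\bar n,y,Z_1)$, the map $Z_2\mapsto\zeta$ is a diffeomorphism from $\fb_{T'}$ onto its image, with Jacobian bounded above and below. Its image contains $\fb_{T_2}$ when $T_2$ is large. So
\begin{equation}\label{eq:tube}
\int_DF_h\,dx\asymp\int_\fb h
\end{equation}
for $h$ supported in $\fb_{T_2}$, with $T_2$ and the constants depending on $D$.

{\em Upper bound.} Take $D=D(\cC,T-1)$. By Lemma~\ref{lem:cone}, the vector fields $U_X$ have bounded components on $D$. So there is a neighborhood $\mathcal N$ of $1$ in $P_L$ with $\mathcal N\cdot\Sigma\subset D$. Thus $\mathsf w_D$ is bounded below on $\Sigma$, and hence on $O$. The upper bound follows from (\ref{eq:fubini}) and (\ref{eq:tube}).

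{\em Lower bound.} Take $\cC'$ small and connected, and $T'$ large, so that $|c|\leq\epsilon$ and $(c,\zeta)\in Q$ on $D=D(\cC',T')$. By Lemma~\ref{lem:slice}, $O\cap(c,\zeta)^{-1}(Q)$ is open and closed in $(c,\zeta)^{-1}(Q)$. The tube $D$ is connected and meets $\Sigma$, so $D\subset O$.

The maps $\eta$ and $\mathsf n\circ\Psi$ are bounded on $D$, by (\ref{eq:asymptotic}) and Lemma~\ref{lem:cone}. Suppose that $x\in D$ and $px\in D$. Then $Y(p)$ is bounded, and by Lemma~\ref{lem:free} so is the $N_L$-component of $p$. Thus $p$ lies in a fixed compact set. Therefore $\mathsf w_D$ is bounded, and it vanishes outside $O\cap\{|c|\leq\epsilon\}$. The lower bound follows from (\ref{eq:fubini}) and (\ref{eq:tube}).
\end{proof}

Fix $\lambda\in\fa_L^*$. Let $\tilde\lambda\in\fa^*$ be equal to $\lambda\circ\phi$ on $\fa_1$ and to $0$ on $\fa_1^\perp$, and put
$$
e_\lambda=|\rho|^2+|\tilde\lambda|^2 .
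$$
Choose $\chi\in C_c^\infty(E)$ with $0\leq\chi\leq1$, equal to $1$ on $\{|c|\leq\epsilon\}$ and supported in $\{|c|<2\epsilon\}$. For $\psi\in C_c^\infty(\fb_{T_2})$, define
$$
J\psi=e^{(\rho_L+i\lambda)(\eta)+(-\rho+i\tilde\lambda)(\zeta)}\,\chi(c)\,\psi(\zeta)\quad\text{on } O,
$$
and $J\psi=0$ outside $O$. By Lemma~\ref{lem:slice} this function is smooth, so $J\psi\in\cE_\lambda$. By Lemma~\ref{lem:norm},
\begin{equation}\label{eq:J}
\|J\psi\|\asymp\|\psi\|_{L^2(\fb)} .
\end{equation}

\begin{lem}\label{lem:intertwine}
There is a constant $C$ such that, for all $\psi\in C_c^\infty(\fb_{T_2})$,
$$
\|\Delta J\psi-J(\Delta_\fb-e_\lambda)\psi\|\leq C\sum_{|\alpha|\leq2}\|e^{-\omega}\,\partial^\alpha\psi\|_{L^2(\fb)} .
$$
\end{lem}

\begin{proof}
In the chart, $\ell_j$ is the sum of $\Lambda_{f_j}(Z)$, of a function of $\bar n$, and of a negligible term. So Lemma~\ref{lem:chart} gives, on $\Sigma$,
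$$
\langle\nabla\ell_i,\nabla\ell_j\rangle=\langle\Lambda_{f_i},\Lambda_{f_j}\rangle+O(e^{-\omega(\zeta)}),\qquad
\Delta\ell_j=2\langle\rho,\Lambda_{f_j}\rangle+O(e^{-\omega(\zeta)}).
$$
All these functions are $P_L$-invariant, so the estimates hold on $O$.

Write $J\psi=\Theta\circ\ell$ on $O$. By the chain rule,
$$
\Delta J\psi=(\Delta_\fa+2\partial_\rho)\big|_{Z=0}\,\Theta(\ell+\Lambda Z)+O(e^{-\omega(\zeta)})\,\big(|d\Theta|+|d^2\Theta|\big)(\ell).
$$
Adding $\Lambda Z$ to $\ell$ replaces $(\eta,\zeta,c)$ by $(\eta+\phi Z_1,\zeta+Z_2,c)$. By Lemma~\ref{lem:rho}, the function $Z\mapsto\Theta(\ell+\Lambda Z)$ is a constant multiple of $e^{(-\rho+i\tilde\lambda)(Z)}\psi(\zeta+Z_2)$. The last factor is constant along $\fa_1$, and $\tilde\lambda$ vanishes on $\fa_1^\perp$. So the main term is $J(\Delta_\fb-e_\lambda)\psi$. The norm of the error term is bounded by the upper estimate of Lemma~\ref{lem:norm}.
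\end{proof}

\subsection{Cook's method}\label{sec:cook}

Let $\lambda$ be one of the parameters of Proposition~\ref{prop:principal}. We regard $\cE_\lambda$ as a subspace of $C^\infty(X_\Gamma)$. Let $\widetilde\Delta$ be any self-adjoint extension of $\Delta$. On the open cone $\fb_0$, consider the function $\mathsf h(z)=|z|^2+e_\lambda$.

\begin{prop}\label{prop:wave}
There is a linear map $\Omega_\lambda:L^2(\fb_0)\to L^2(X_\Gamma)$ with $\|\Omega_\lambda g\|\asymp\|g\|$ and
$$
e^{i\tau\widetilde\Delta}\,\Omega_\lambda=\Omega_\lambda\,e^{-i\tau\mathsf h},\qquad \tau\in\R .
$$
The maps $\Omega_{\lambda_j}$ have mutually orthogonal images.
\end{prop}

\begin{proof}
Let $d=\dim\fb\geq1$. For $g\in C_c^\infty(\fb_0)$ and $t>0$, put
$$
\psi_t[g](z)=(2t)^{-d/2}\,e^{i|z|^2/4t-ite_\lambda}\,g(z/2t).
$$
This function has the same $L^2$-norm as $g$. It is supported where $\omega\geq\delta t$, for some $\delta>0$. A direct computation gives
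$$
\big(i\partial_t+\Delta_\fb-e_\lambda\big)\psi_t[g]=\frac{1}{4t^2}\,\psi_t[\Delta_\fb g].
$$
For $t$ large, $u_t=J\psi_t[g]$ is defined. The derivatives of $\psi_t[g]$ of order at most $2$ are bounded in $L^2$. So (\ref{eq:J}) and Lemma~\ref{lem:intertwine} give $\|\partial_tu_t-i\Delta u_t\|=O(t^{-2})$.

The functions $u_t$ are smooth, so they lie in the domain of $\widetilde\Delta$. Hence $e^{-it\widetilde\Delta}u_t$ has an integrable derivative, and the limit
$$
\Omega_\lambda g=\lim_{t\to+\infty}e^{-it\widetilde\Delta}J\psi_t[g]
$$
exists. By (\ref{eq:J}) we have $\|\Omega_\lambda g\|\asymp\|g\|$, so $\Omega_\lambda$ extends to $L^2(\fb_0)$.

On the support of $\psi_t[g]$ we have $|z|^2/4(t+\tau)=|z|^2/4t-\tau|z/2t|^2+O(1/t)$. Therefore $\psi_{t+\tau}[g]-\psi_t[e^{-i\tau\mathsf h}g]$ tends to $0$ in $L^2$. With (\ref{eq:J}), this gives $\Omega_\lambda g=e^{-i\tau\widetilde\Delta}\Omega_\lambda(e^{-i\tau\mathsf h}g)$.

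Finally, $\langle\Omega_{\lambda_i}g,\Omega_{\lambda_j}g'\rangle$ is a limit of scalar products between vectors of $\cE_{\lambda_i}$ and of $\cE_{\lambda_j}$. These vanish for $i\neq j$.
\end{proof}

\subsection{Proof of the main Theorems}

Suppose that (b) fails. By Corollary~\ref{coro:a1} we have $\fa_1\neq\fa$, so Proposition~\ref{prop:wave} applies. The image of $\Omega_\lambda$ is closed and reduces $\widetilde\Delta$. By polar decomposition, the restriction of $\widetilde\Delta$ to it is unitarily equivalent to multiplication by $-|z|^2-e_\lambda$ on $L^2(\fb_0)$. Since $\fb_0$ is a non-empty open cone, this operator is purely absolutely continuous with spectrum $(-\infty,-e_\lambda]$.

If (a) held, the diagonal operator in the given basis would be a self-adjoint extension of $\Delta$ with pure point spectrum. This is impossible by the previous paragraph. So (a) implies (b). By Proposition~\ref{prop:typeI}, (b) implies (c). By Proposition~\ref{prop:discrete}, (c) implies (a). For a triple of Type~II condition (b) fails, and we have just found the required half-line. This proves Theorem~\ref{theo:main}.

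If moreover $X$ is irreducible, then $\fa_1=0$ by Corollary~\ref{coro:a1}. So $e_{\lambda_j}=|\rho|^2$ for all $j$. The images of the $\Omega_{\lambda_j}$ are infinitely many orthogonal subspaces on which $\widetilde\Delta$ is unitarily equivalent to multiplication by $-|z|^2-|\rho|^2$. This proves Theorem~\ref{theo:irreducible}. \hfill$\Box$

\end{document}
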